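\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\begin{center}
{\Large\bf A short computation of the monodromy groups\\[3pt] of a Clifford torus in $\R^4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short and elementary proof of M.-L.~Yau's theorems that the Lagrangian monodromy group of a Clifford torus in $\R^4$ is infinite dihedral, and that its smooth monodromy group is the stabilizer of the Maslov class modulo $4$, generated by three reflections. The generators come from two explicit families of embeddings, and the obstruction comes from shrinking the torus to the origin.
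\end{abstract}

\section{Introduction}

Throughout, $\R^4=\C^2$ carries the symplectic form $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$, and all tori are embedded. A \emph{smooth self-isotopy} of a Lagrangian torus $L$ is a path $\phi_s$, $s\in[0,1]$, of compactly supported diffeomorphisms of $\R^4$ with $\phi_0=id$ and $\phi_1(L)=L$. It is \emph{Lagrangian} if every $\phi_s(L)$ is Lagrangian. Its \emph{monodromy} is the automorphism $(\phi_1)_*$ of $H_1(L,\Z)$. The monodromies of Lagrangian and of smooth self-isotopies form groups $\cL(L)\subset\cS(L)$.

Yau \cite{Y2} computed both groups for the \emph{Clifford tori}
\[
T=T_{a,b}:=\{|z_1|=a,\ |z_2|=b\},\qquad a,b>0 .
\]
Let $\gamma_1,\gamma_2\in H_1(T,\Z)$ be the classes of the two circle factors. In this basis the Maslov class is the row vector $\mu=(2,2)$. Put
\[
G_\mu:=\{g\in GL(2,\Z)\mid \mu g=\mu\},\qquad
\cX:=\{g\in GL(2,\Z)\mid \mu g\equiv\mu \bmod 4\},
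\]
\[
f_0:=\begin{pmatrix}1&2\\0&-1\end{pmatrix},\qquad
f_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
r:=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
The purpose of this note is to reprove the following results of \cite{Y2}.

\begin{theo}\label{thmL}
For every Clifford torus, $\cL(T)=G_\mu=\langle f_0,f_1\mid f_0^2=f_1^2=1\rangle$. This is the infinite dihedral group.
\end{theo}

A smooth isotopy need not preserve the Maslov class, but it does so modulo $4$:

\begin{theo}\label{thm4}
If a diffeomorphism $\phi$ of $\R^4$, for instance the end of a smooth isotopy, maps a Lagrangian torus $L_0$ onto a Lagrangian torus $L_1$, then $\phi^*\mu_{L_1}-\mu_{L_0}\in 4H^1(L_0,\Z)$.
\end{theo}

For a Clifford torus there is no further constraint:

\begin{theo}\label{thmS}
For every Clifford torus, $\cS(T)=\cX$. This group is generated by the three reflections $f_0,f_1,r$, hence by $\cL(T)$ and the reflection $r$ along the class $\gamma_1$ of Maslov index $2$. It consists of the matrices in $GL(2,\Z)$ congruent modulo $2$ to the identity or to $f_1$.
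\end{theo}

The main results are Theorems \ref{thmL} and \ref{thmS}. Their proofs in \cite{Y2} use isotropic neighborhoods and symplectic normal bundles of moving loops, the realization of even Dehn twists, and Sanov's description of a subgroup of $SL(2,\Z)$. They also use Theorem \ref{thm4}, and through it the Eliashberg--Polterovich theorem on the linking class \cite{EP1}, which rests on Luttinger surgery and holomorphic curves. Other approaches are known. An equivalent form of Theorem \ref{thmL} is already in Chekanov's paper \cite[Proposition 5.1(a)]{C}, as pointed out by Brendel, Chass\'e and Leclercq \cite{BCL}, who describe the group by means of almost toric fibrations. Theorem \ref{thmS} is a close relative of the theorem of Montesinos \cite{M}, extended to all genera by Hirose \cite{Hi}, that a mapping class of the unknotted torus extends over $S^4$ exactly when it preserves the Rokhlin form. Ding, Liu, Wang and Yao \cite{DLWY} express that obstruction through the spin structure induced by a Seifert hypersurface.

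Our proofs of Theorems \ref{thmL} and \ref{thmS} use none of these results. They need only the isotopy extension theorem and the homotopy groups $\pi_0$ and $\pi_1$ of some matrix groups. There are three simplifications. Both $f_0$ and $f_1$ are induced by the single linear map $(z_1,z_2)\mapsto(z_2,z_1)$, applied at the two ends of one explicit Lagrangian isotopy. The obstruction is read off from the chain rule and the radial contraction of $T$. Finally, a descent on the Maslov vector shows that $r$ is the only other monodromy that has to be constructed. The same chain rule gives Theorem \ref{thm4} for arbitrary tori. There, and only there, we quote \cite{EP1}, as Yau does.

Several ingredients are borrowed. The circle-invariant tori of Section \ref{lmg} are the familiar ones joining the Clifford torus to the Chekanov torus \cite{C,EP2,A}. The Hamiltonian involutions of these two tori appear in \cite{C,Y1}, and it is noted in \cite{ASW} that they represent the two conjugacy classes of reflections in the infinite dihedral group. The use of $\pi_1(GL^+(4,\R))=\Z/2$ is the mechanism of both \cite{Y2} and \cite{DLWY}, and our isotopy for $r$ is Yau's, written as a formula. Lemma \ref{secant} is a form of Hopf's secant homotopy \cite{Ho}, and the descent is the classical Euclidean algorithm with even quotients.

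We remark that all Lagrangian tori in $\R^4$ are now known to be Lagrangian isotopic \cite{DGI}. This supersedes the supplementary result of \cite{Y2} on isotopies that are Lagrangian outside a disc, which we do not treat.

Section \ref{maslov} recalls the Maslov class, and Section \ref{frames} compares framings under a diffeomorphism. Theorems \ref{thmL}, \ref{thmS} and \ref{thm4} are proved in Sections \ref{lmg}, \ref{smg} and \ref{general} respectively. We write $\TT=\R^2/2\pi\Z^2$.

\section{Maslov class and isotopies}\label{maslov}

\noindent{\bf Maslov class.}
Let $e:\TT\to\C^2$ be a Lagrangian embedding. A Lagrangian plane $P$ satisfies $P\cap iP=0$, so the columns $\partial_1e,\partial_2e$ define a map
\[
E:=(\partial_1e,\partial_2e):\TT\to GL(2,\C),
\]
the \emph{framing} of $e$. For a loop $c$ in $\TT$, the Maslov index $\mu(e\circ c)$ is twice the winding number of $\det E$ along $c$. By continuity it is constant during a Lagrangian isotopy. In particular $\cL(T)\subset G_\mu$.

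\medskip
\noindent{\bf Isotopies.}
By the isotopy extension theorem, every smooth path of embeddings of $\TT$ is induced by a compactly supported ambient isotopy. So we need only exhibit paths of embeddings. A Lagrangian isotopy from $L$ to $L'$ identifies the monodromy groups of $L$ and $L'$: follow it, perform a self-isotopy of $L'$, and return. Varying $a$ and $b$, we may therefore assume from now on that $T=T_{1,1}$.

\section{Framings and diffeomorphisms}\label{frames}

Call a map $A:\TT\to GL(2,\R)$ \emph{untwisted} if it sends every loop to a contractible loop. For any fixed vector $v\neq0$, evaluation at $v$ is a homotopy equivalence from each component of $GL(2,\R)$ to $\R^2\setminus\{0\}$. Hence $A$ is untwisted if and only if $Av$ has winding number zero along every loop.

\begin{lem}\label{secant}
Let $h:\TT\times[0,1]\to\R^2$ be smooth. Suppose that $h(x,u)=0$ exactly when $u=0$, and that $h(\cdot,1)$ is constant. If $\partial_uh(x,0)=A(x)v$ with $A:\TT\to GL(2,\R)$ and $v\ne0$, then $A$ is untwisted.
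\end{lem}

\begin{proof}
The quotient $h(x,u)/u$ extends continuously to $u=0$, and is a homotopy in $\R^2\setminus\{0\}$ from $Av$ to a constant.
\end{proof}

Let $e,e'$ be Lagrangian embeddings with images $L,L'$ and framings $E,E'$. Let $\phi$ be a diffeomorphism of $\R^4$ with $\phi(L)=L'$, so that $\phi\circ e=e'\circ\psi$ for a diffeomorphism $\psi$ of $\TT$. Regard the framings as real-linear maps of $\C^2=\R^2\oplus i\R^2$. Since $E|_{\R^2}=de$ and $E'|_{\R^2}=de'$, the chain rule gives
\begin{equation}\label{chain}
d\phi_{e(x)}\,E(x)=E'(\psi(x))\begin{pmatrix}d\psi_x&*\\0&B(x)\end{pmatrix}
\end{equation}
for some $B:\TT\to GL(2,\R)$.

\begin{prop}\label{parity}
If $B$ is untwisted, then $\phi^*\mu_{L'}\equiv\mu_L \bmod 4$.
\end{prop}

\begin{proof}
First, $d\psi$ is always untwisted. Lift $\psi$ to a diffeomorphism $\tilde\psi$ of $\R^2$. For $k\in2\pi\Z^2$, the difference $\tilde\psi(x+k)-\tilde\psi(x)$ is independent of $x$. Thus for $v=(2\pi,0)$ the map $h(x,u):=\tilde\psi(x+uv)-\tilde\psi(x)$ is periodic in $x$ and constant at $u=1$. It vanishes only at $u=0$ because $\tilde\psi$ is injective, so Lemma \ref{secant} applies.

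Each component of $GL(4,\R)$ has fundamental group $\Z/2$, so a loop in $GL(4,\R)$ has a class in $\Z/2$, and classes add under pointwise multiplication. Restrict (\ref{chain}) to a loop $c$ in $\TT$. The factor $d\phi$ has class $0$, since it is defined on all of $\R^4$. The triangular factor has class $0$: scale $*$ to zero and contract the two diagonal blocks. Hence $E\circ c$ and $E'\circ\psi\circ c$ have the same class.

A loop in $GL(2,\C)$ whose determinant has winding number $m$ is homotopic to $\operatorname{diag}(e^{imt},1)$. This is $m$ full turns of a plane, so its class is $m \bmod 2$. Therefore $\frac12\mu_L(e\circ c)\equiv\frac12\mu_{L'}(\phi\circ e\circ c) \bmod 2$.
\end{proof}

\section{The Lagrangian monodromy group of a Clifford torus}\label{lmg}

The kernel of $\mu$ is generated by $\gamma_0:=\gamma_2-\gamma_1$. So the elements of $G_\mu$ are the maps $\gamma_0\mapsto\pm\gamma_0$, $\gamma_1\mapsto\gamma_1+n\gamma_0$ with $n\in\Z$. For the two signs their matrices are
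\[
g_n=\begin{pmatrix}1-n&-n\\n&1+n\end{pmatrix},\qquad
f_n=\begin{pmatrix}1-n&2-n\\n&n-1\end{pmatrix}.
\]
They act on $\{\gamma_1+m\gamma_0\mid m\in\Z\}\cong\Z$ by $m\mapsto n\pm m$. Thus $G_\mu$ is the isometry group of $\Z$. This is the infinite dihedral group, the free product of the groups of order two generated by $f_0:m\mapsto-m$ and $f_1:m\mapsto1-m$.

\begin{proof}[{\bf Proof of Theorem \ref{thmL}}]
It remains to realize $f_0$ and $f_1$. For $s\in[0,1]$ define
\[
j_s(\theta,t):=(we^{-it},\rho e^{it}),\qquad
w:=2s+e^{i\theta},\qquad \rho:=\sqrt{|w|^2+s(1-s)} .
\]
We have $\rho>0$, because $w$ can vanish only at $s=\frac12$. Each $j_s$ is an embedding, since $e^{it}=z_2/|z_2|$ and $e^{i\theta}=z_1e^{it}-2s$ are smooth functions of the image point. It is Lagrangian, since the primitive $\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)$ of $2\omega$ pulls back to
\[
\operatorname{Im}(\bar w\,dw)+(\rho^2-|w|^2)\,dt=\operatorname{Im}(\bar w\,dw)+s(1-s)\,dt,
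\]
which is closed because $w$ does not depend on $t$. The embedding $j_0(\theta,t)=(e^{i(\theta-t)},e^{it})$ parameterizes $T$. Its $\theta$-circle represents $\gamma_1$ and its $t$-circle represents $\gamma_0$.

Let $\sigma(z_1,z_2):=(z_2,z_1)$. At both ends $s=0,1$ we have $\rho=|w|$, and hence
\[
\sigma\circ j_s(\theta,t)=(|w|e^{it},we^{-it})=j_s(\theta,\ \arg w-t).
\]
So $\sigma$ preserves both end tori, and a path from the identity to $\sigma$ in the connected group $U(2)$ is a Lagrangian self-isotopy of each. Transported to $T$ along $j_s$, its monodromy is
\[
\gamma_0\mapsto-\gamma_0,\qquad\gamma_1\mapsto\gamma_1+n\gamma_0,
\]
where $n$ is the winding number of $w$ about $0$. At $s=0$ we have $w=e^{i\theta}$ and obtain $f_1$. At $s=1$ we have $w=2+e^{i\theta}$ and obtain $f_0$.
\end{proof}

\section{The smooth monodromy group of a Clifford torus}\label{smg}

We prove Theorem \ref{thmS} in three propositions. Parameterize $T$ by $z=e(x):=(e^{i\theta_1},e^{i\theta_2})$, where $x=(\theta_1,\theta_2)$. The framing is $E(x)=\operatorname{diag}(iz_1,iz_2)$.

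\begin{prop}\label{upper}
$\cS(T)\subset\cX$.
\end{prop}

\begin{proof}
Let $\phi$ be a diffeomorphism of $\R^4$ with $\phi(T)=T$, and take $e'=e$ in (\ref{chain}). The torus $T$ is the zero set of
\[
F(z):=\tfrac12\,(1-|z_1|^2,\ 1-|z_2|^2).
\]
Along $T$ we have $dF(E(\xi+i\eta))=\eta$ for $\xi,\eta\in\R^2$, and $E(iv)=-z$ for $v=(1,1)$. Put
\[
h(x,u):=F\big(\phi((1-u)z)\big),\qquad z=e(x).
\]
The point $(1-u)z$ lies on $T=\phi^{-1}(T)$ only for $u=0$, so $h$ vanishes exactly there. Also $h(\cdot,1)=F(\phi(0))$ is constant, and by (\ref{chain})
\[
\partial_uh(x,0)=dF_{\phi(z)}\,d\phi_z\,E(x)(iv)=B(x)v .
\]
By Lemma \ref{secant}, $B$ is untwisted. Proposition \ref{parity} now gives $\phi_*\in\cX$.
\end{proof}

\begin{prop}\label{flip}
$r\in\cS(T)$.
\end{prop}

\begin{proof}
We turn the first circle over in the half-space with coordinates $(x_1,y_1,|z_2|)$. For $s\in[0,1]$ let
\[
k_s(\theta_1,\theta_2):=\Big(\cos\theta_1+i\cos(\pi s)\sin\theta_1,\ \big(1+\tfrac12\sin(\pi s)\sin\theta_1\big)e^{i\theta_2}\Big).
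\]
Each $k_s$ is an embedding, since the parameters are recovered smoothly from
\[
\cos\theta_1=x_1,\qquad \sin\theta_1=y_1\cos(\pi s)+2(|z_2|-1)\sin(\pi s),\qquad e^{i\theta_2}=z_2/|z_2| .
\]
As $k_0=e$ and $k_1(\theta_1,\theta_2)=e(-\theta_1,\theta_2)$, the monodromy is $r$.
\end{proof}

Let $\cR$ be the group generated by $f_0,f_1,r$. We have shown that $G_\mu\subset\cR\subset\cS(T)\subset\cX$.

\begin{prop}\label{descent}
$\cX\subset\cR$.
\end{prop}

\begin{proof}
In a given coset of $\cR$ in $\cX$, choose a representative $g$ of $g\cR$ for which the row vector $(p,q):=(1,1)g$ has the least value of $|p|+|q|$. The integers $p,q$ are odd because $g\in\cX$, and coprime because $g$ is invertible. Right multiplication by $r$, $f_1$, $f_0$ changes $(p,q)$ into
\[
(-p,q),\qquad(q,p),\qquad(p,2p-q)
\]
respectively. Using the first two moves, we may assume $0<p\le q$. If $p<q$, then $|2p-q|<q$, and the third move contradicts minimality. So $p=q=1$. This says that $g\in G_\mu\subset\cR$, so $\cR$ is the only coset.
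\end{proof}

Thus $\cS(T)=\cX=\cR$. Finally, a matrix in $GL(2,\Z)$ lies in $\cX$ exactly when both of its column sums are odd. Modulo $2$, the only invertible matrices with this property are the identity and $f_1$. This proves Theorem \ref{thmS}.

\section{Proof of Theorem \ref{thm4}}\label{general}

For a general Lagrangian torus, the radial contraction used in Proposition \ref{upper} is replaced by the vanishing of the linking class.

\begin{theo}[Eliashberg--Polterovich \cite{EP1}]\label{link}
Let $e:\TT\to\C^2$ be a Lagrangian embedding. For every loop $c$ in $\TT$ and all small $\epsilon>0$, the loop $(e+\epsilon\, i\partial_1e)\circ c$ has linking number zero with $e(\TT)$.
\end{theo}

Let $e$ parameterize $L_0$. In (\ref{chain}) take $e'=\phi\circ e$ and $\psi=id$. Fix a loop $c$ in $\TT$ and put $v=(1,0)$. For $b:\TT\to\R^2\setminus\{0\}$, let $\ell(b)$ be the linking number with $L_1$ of the push-off of $e'\circ c$ in the direction $E'(ib)$. Each turn of $b$ adds a meridian of $L_1$ to the homology class of the push-off, so $\ell(b)-\ell(v)$ is, up to sign, the winding number of $b$ along $c$.

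Theorem \ref{link} for $e'$ gives $\ell(v)=0$. By (\ref{chain}), $d\phi(i\partial_1e)$ differs from $E'(iBv)$ by a vector tangent to $L_1$. So for small $\epsilon$ the push-off along $E'(iBv)$ is homotopic in $\R^4\setminus L_1$ to the image under $\phi$ of $(e+\epsilon\, i\partial_1e)\circ c$. Since $\phi$ preserves linking numbers up to sign, Theorem \ref{link} for $e$ gives $\ell(Bv)=0$. Hence $Bv$ has winding number zero along every loop. Thus $B$ is untwisted, and Proposition \ref{parity} completes the proof. \qed

\end{document}
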